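# A one-page proof of the sharp Békollé–Bonami estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp weighted bound of Pott and Reguera for the positive Bergman operator, for all $1<p<\infty$ and $\alpha>-1$. The proof uses no dyadic grid, covering lemma, maximal function, interpolation or extrapolation. We compare the operator with its own square and solve the resulting inequality for the norm.

## 1. Introduction

Fix $\alpha>-1$ and put $s=2+\alpha$. On the upper half-plane $\mathcal H$ let $dA_\alpha=y^\alpha\,dx\,dy$, and define
$$
P_\alpha^+f(z)=\int_{\mathcal H}\frac{|f(\zeta)|}{|z-\bar\zeta|^{s}}\,dA_\alpha(\zeta).
$$
The Carleson box over an interval $I$ is $Q_I=I\times(0,|I|]$. Its measure is $A_\alpha(Q_I)=|I|^s/(1+\alpha)$.

Let $1<p<\infty$ and $p'=p/(p-1)$. For a weight $w:\mathcal H\to(0,\infty)$ write $\sigma=w^{1-p'}$, $w(E)=\int_E w\,dA_\alpha$ and $L^p(w)=L^p(w\,dA_\alpha)$. The Békollé constant of $w$ is
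$$
[w]_p=\sup_I\frac{w(Q_I)\,\sigma(Q_I)^{p-1}}{A_\alpha(Q_I)^p}.
$$

**Theorem** (Pott–Reguera [9]). *If $[w]_p<\infty$, then*
$$
\|P_\alpha^+f\|_{L^p(w)}\le C_{p,\alpha}\,[w]_p^{\max\left(1,\frac1{p-1}\right)}\,\|f\|_{L^p(w)}.
$$

The same bound follows for the Bergman projection $P_\alpha$, since $|P_\alpha f|\le C_\alpha P_\alpha^+f$. The examples in [9, §5] show that the exponent cannot be lowered.

### Known proofs

Boundedness is due to Békollé and Bonami [1]. To obtain the sharp exponent, Pott and Reguera dominate $P_\alpha^+$ by two dyadic operators. They estimate these for $p=2$ by the method of Cruz-Uribe, Martell and Pérez [2], and then extrapolate. This scheme is still in use; see for example [3].

The simplest proof I know of keeps the dyadic domination and replaces extrapolation by Moen's direct argument [8]. Sehba [12, §2] writes it out for the half-plane, and Rahm, Tchoundja and Wick [10] give a proof of this type on the ball. Lerner [7, Appendix] shows that Moen's estimate does not need dyadic structure if one uses centred weighted maximal functions, whose bounds rest on the Besicovitch covering theorem. All these arguments rely on a maximal theorem with a constant independent of the measure.

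### What is new

The theorem is not new; the contribution is its proof. For $1<p\le2$, $f,g\ge0$ and $\lambda>0$, we show that a truncated version $T$ of $P_\alpha^+$ satisfies
$$
\int g\,Tf\ \le\ 3^s\lambda\left(\int f^pw+\int g^{p'}\sigma\right)+C_0\,[w]_p\,\lambda^{-p}\int Tf\;Tg, \tag{$*$}
$$
where $C_0=4^s\big(2^s/(1+\alpha)\big)^p$. The norm $N$ of $T$ therefore satisfies
$$
N\le 2\cdot3^s\lambda+C_0[w]_p\lambda^{-p}N^2 .
$$
Taking $\lambda$ to be a small multiple of $N$ gives the theorem. I have not found $(*)$, or a proof of the sharp bound along these lines, in the literature.

The only facts used without proof are Hölder's inequality and its converse, Tonelli's theorem, and monotone convergence. We do not assume that $P_\alpha^+$ is bounded, even for $w=1$.

## 2. The proof

All integrals are taken with respect to $A_\alpha$, and we abbreviate $dA_\alpha(z)$ to $dz$.

### Truncation

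Fix an integer $n\ge1$ and work in the box $\Omega=Q_{[-n,n]}$. For $z,\zeta\in\Omega$ put
$$
\rho(z,\zeta)=\max\{|\operatorname{Re}(z-\zeta)|,\ \operatorname{Im}z,\ \operatorname{Im}\zeta,\ 1/n\},
\qquad
Tf(z)=\int_\Omega\frac{f(\zeta)}{\rho(z,\zeta)^s}\,d\zeta .
$$
The function $\rho$ is symmetric and satisfies the triangle inequality. As $n\to\infty$, the kernels $\mathbf 1_{\Omega\times\Omega}\,\rho^{-s}$ increase to a limit that is at least $|z-\bar\zeta|^{-s}$. By monotone convergence, it suffices to bound the norm $N$ of $T$ on $L^p(w)$ independently of $n$.

We have $0<N<\infty$, because the kernel is positive and bounded, and $w(\Omega)$ and $\sigma(\Omega)$ are finite. By duality and the symmetry of $\rho$, the number $N$ is also the norm of $T$ on $L^{p'}(\sigma)$.

### Proof of $(*)$

Let $1<p\le2$ and $\lambda>0$. Let $f\in L^p(w)$ and $g\in L^{p'}(\sigma)$ be nonnegative functions on $\Omega$, and put $F=Tf$ and $G=Tg$. We must estimate
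$$
\int g\,Tf=\iint\frac{g(z)f(\zeta)}{\rho(z,\zeta)^s}\,d\zeta\,dz. \tag{1}
$$
Define
$$
U_z=\{u\in\Omega: F(u)<\lambda\,g(z)^{p'-1}\sigma(z)\},\qquad
V_\zeta=\{u\in\Omega: G(u)<\lambda\,f(\zeta)^{p-1}w(\zeta)\}.
$$
Write $\rho(z,E)=\inf_{u\in E}\rho(z,u)$, with $\inf\emptyset=\infty$. Call a pair $(z,\zeta)$ *far* if
$$
\rho(z,\zeta)\ge\rho(z,U_z)\quad\text{or}\quad\rho(z,\zeta)\ge\rho(\zeta,V_\zeta),
$$
and *near* otherwise. These conditions are measurable, since $(z,t)\mapsto\rho(z,\{F<t\})$ is upper semicontinuous, and likewise for $G$.

**Far pairs.** Fix $z$ with $U_z\neq\emptyset$. Since $\rho\ge1/n$, we can choose $u\in U_z$ with $\rho(z,u)\le2\rho(z,U_z)$. If $\rho(z,\zeta)\ge\rho(z,U_z)$, the triangle inequality gives $\rho(u,\zeta)\le3\rho(z,\zeta)$. Hence
$$
\int_{\{\zeta:\ \rho(z,\zeta)\ge\rho(z,U_z)\}}\frac{f(\zeta)}{\rho(z,\zeta)^s}\,d\zeta
\ \le\ 3^sF(u)\ \le\ 3^s\lambda\,g(z)^{p'-1}\sigma(z). \tag{2}
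$$
If $U_z$ is empty, the integral on the left is zero.

Multiply by $g(z)$ and integrate in $z$. The far pairs of the first kind contribute at most $3^s\lambda\int g^{p'}\sigma$ to (1). Symmetrically, those of the second kind contribute at most $3^s\lambda\int f^pw$.

**Near pairs.** For $u\in\Omega$ put
$$
\ell_u=2\operatorname{Im}u,\qquad B_u=\{v\in\Omega:\rho(u,v)\le\ell_u\}.
$$
Let $(z,\zeta)$ be near, and let $r=\rho(z,\zeta)$. Some box $Q_I\subset\Omega$ with $|I|=r$ contains both $z$ and $\zeta$. Every $u$ in its top half $I\times(r/2,r]$ satisfies $\rho(z,u)\le r$, $\rho(\zeta,u)\le r$ and $r<\ell_u$. Since the pair is near, it follows that
$$
z,\zeta\in B_u,\qquad u\notin U_z,\qquad u\notin V_\zeta. \tag{3}
$$
Therefore
$$
\int_{\{u:\ (3)\text{ holds}\}}\frac{du}{\ell_u^{2s}}
\ \ge\ r\int_{r/2}^r\frac{y^{s-2}}{(2y)^{2s}}\,dy
\ =\ \frac{2^{s+1}-1}{(s+1)\,4^s\,r^s}
\ \ge\ \frac1{4^s\rho(z,\zeta)^s}. \tag{4}
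$$
By (4) and Tonelli's theorem, the near pairs contribute at most $4^s\int_\Omega X(u)Y(u)\,du$ to (1), where
$$
X(u)=\ell_u^{-s}\int_{\{\zeta\in B_u:\ u\notin V_\zeta\}}f(\zeta)\,d\zeta,
\qquad
Y(u)=\ell_u^{-s}\int_{\{z\in B_u:\ u\notin U_z\}}g(z)\,dz .
$$

The condition $u\notin V_\zeta$ says that $f(\zeta)\le\sigma(\zeta)\,(G(u)/\lambda)^{p'-1}$. The condition $u\notin U_z$ says that $g(z)\le w(z)\,(F(u)/\lambda)^{p-1}$. Also, $\ell_u^{-s}\le\rho(u,\zeta)^{-s}$ for $\zeta\in B_u$. So at each point $u$,
$$
X\le\frac{\sigma(B_u)}{\ell_u^s}\Big(\frac G\lambda\Big)^{p'-1},\qquad
Y\le\frac{w(B_u)}{\ell_u^s}\Big(\frac F\lambda\Big)^{p-1},\qquad
X\le F .
$$
Since $p\le2$ and $(p-1)(p'-1)=1$, these three bounds give
$$
XY=X^{2-p}\,X^{p-1}\,Y\ \le\ \frac{w(B_u)\,\sigma(B_u)^{p-1}}{\ell_u^{sp}}\cdot\frac{FG}{\lambda^p}. \tag{5}
$$
The set $B_u$ lies in the Carleson box over $[\operatorname{Re}u-\ell_u,\operatorname{Re}u+\ell_u]$. The first fraction on the right of (5) is therefore at most $\big(2^s/(1+\alpha)\big)^p[w]_p$. Thus the near pairs contribute at most $C_0[w]_p\lambda^{-p}\int FG$, and $(*)$ is proved.

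### Proof of the theorem

Let $1<p\le2$, and take $f,g\ge0$ with $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. Since $w^{1/p}\sigma^{1/p'}=1$, Hölder's inequality gives
$$
\int Tf\;Tg\le\|Tf\|_{L^p(w)}\|Tg\|_{L^{p'}(\sigma)}\le N^2 .
$$
Taking the supremum over $f$ and $g$ in $(*)$, we obtain
$$
N\le2\cdot3^s\lambda+C_0[w]_p\,\lambda^{-p}N^2 .
$$
Choose $\lambda=N/(4\cdot3^s)$. The first term on the right is then $N/2$, and so
$$
N^{p-1}\le2\,(4\cdot3^s)^p\,C_0\,[w]_p .
$$
This is the required bound for $p\le2$.

If $p>2$, apply this result to the exponent $p'<2$ and the weight $\sigma$. The norm $N$ is the same, and $[\sigma]_{p'}=[w]_p^{p'-1}$. Hence
$$
N\le C_{p',\alpha}\,[\sigma]_{p'}^{1/(p'-1)}=C_{p',\alpha}\,[w]_p .
$$
Both bounds are independent of $n$. ∎

## 3. Comparison and credits

The table lists the components of the extrapolation-free dyadic proof [8, 12] and what takes their place here.

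| Dyadic proof | This proof |
|---|---|
| Two shifted dyadic grids and the one-third covering lemma | Not needed |
| Domination of the kernel by two dyadic model operators | One integral over a rectangle, (4) |
| Tiling by top halves, a Hölder estimate on each tile to adjust the powers of $w$ and $\sigma$, and a discrete Hölder inequality over the tiles | The pointwise product (5) and one use of Hölder's inequality |
| The weighted maximal theorem for $w$ and for $\sigma$, which requires selecting maximal boxes, a weak-type bound, and passage to strong type | One triangle inequality, (2), and absorption of $N/2$ |

The cost of absorption is the initial truncation, which ensures that $N$ is finite.

Several ingredients have classical antecedents. Splitting a kernel at a radius that depends on the point goes back to Hedberg [4]. Estimate (2) is a form of the maximum principle used by Sawyer [11]; see Kalton and Verbitsky [6] and Kairema [5] for related estimates in quasi-metric settings. Integrating over the top half of a box in (4) is the continuous counterpart of the use of top halves in [9].

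The new step is the choice of the two splitting radii: $g$ is compared with $Tf$, and $f$ with $Tg$. With this choice, $Tf$ and $Tg$ themselves do the work of the two weighted maximal functions, and both are controlled by the norm being estimated.
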